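# A short proof of Ferreira's theorem on commuting meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira proved that two commuting transcendental meromorphic functions with finitely many poles have the same Julia set if their fast escaping sets lie in their Julia sets. We deduce this from a single chain of inequalities given by the maximum principle. We also recover the version in which only simply connected fast escaping wandering domains are excluded. A separate argument shows that, for non-entire functions, nothing needs to be excluded.

## 1. Introduction

Throughout, $f$ and $g$ are transcendental meromorphic functions in $\mathbb C$, possibly entire. They *commute* if, for every $z$, the values $f(g(z))$ and $g(f(z))$ are either equal or both undefined [OS]. We write $f^n$ for the iterates, $F(f)$ for the Fatou set and $J(f)=\mathbb C\setminus F(f)$ for the Julia set. The class $\mathcal P$ consists of the functions with exactly one pole, which is also an omitted value. We put $\|\varphi\|_S=\sup_S|\varphi|$ and $M(r,\varphi)=\max_{|z|=r}|\varphi(z)|$.

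If $f$ has finitely many poles, its fast escaping set is defined as follows [RS]. Fix an *outer sequence*: an open disc $B$ containing the poles, and Jordan curves $\gamma_0,\gamma_1,\dots$ surrounding $\overline B$, with closed exteriors $E_n$, such that
$$
\operatorname{dist}(0,\gamma_n)\to\infty,\qquad \gamma_{n+1}\subset f(\gamma_n),\qquad f^{-1}(E_{n+1})\subset E_n\cup B. \tag{1}
$$
Then
$$
A(f)=\{z:\text{ there is } l \text{ such that } f^{n+l}(z)\in E_n\text{ for all }n\ge0\}.
$$
For entire $f$ this is the set introduced by Bergweiler and Hinkkanen [BH].

### Known results

Fatou and Julia proved that commuting rational functions of degree at least two have the same Julia set. Baker [Ba1] proved this for entire functions without escaping Fatou components. The best general results known to me are the following.

**Theorem A** (Ferreira [F, Theorem 1.4]; the entire case is in [BH]). *Let $f$ and $g$ commute and have finitely many poles. If $A(f)\subset J(f)$ and $A(g)\subset J(g)$, then $J(f)=J(g)$.*

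**Theorem B** (Ferreira [F, Theorem 1.5], using Tsantaris [T]; the entire case is due to Benini, Rippon and Stallard [BnRS]). *Let $f$ and $g$ commute, and suppose that $J(f)\ne J(g)$. Then both are entire or both are in $\mathcal P$, and at least one has a simply connected wandering domain contained in its fast escaping set.*

### What is new

**A short proof of Theorem A (Section 2).** The earlier proofs find a fast escaping point near a Julia point, using $J(f)\subset\overline{A(f)}$, and then pull it back by $g$. In the presence of poles, the pull-back is the main work of [F]. It needs a version of Bohr's theorem, a topological construction of two compatible outer sequences, and the independence of $A(f)$ from the outer sequence.

We avoid all these steps. We keep the one outer sequence that defines $A(f)$ and compare maxima of $|g|$. Compactness then supplies the fast escaping point. The only dynamical input is the classical fact that $J(f)$ is infinite and is the closure of the repelling periodic points [Be].

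**A short proof of Theorem B (Section 3).** We do not invoke the theorems of Tsantaris [T] and Baker [Ba2] used in [F], or the structure theory [BwRS] used in [BnRS].

**Removal of the exceptional case for non-entire functions (Section 4).** To my knowledge the next theorem is new. It is not needed for Theorems A and B, and its proof does not involve $A(f)$.

**Theorem C.** *If $f$ and $g$ commute and are not entire, then $J(f)=J(g)$. Moreover, if $f\in\mathcal P$ has its pole at $0$, of order $m$, then $g=\omega f$ for a constant $\omega$ with $\omega^{m+1}=1$ and $f(\omega z)\equiv\omega f(z)$.*

The unconditional problem for entire functions is not settled here.

## 2. Proof of Theorem A

### Two standard preliminaries

*Reduction to self-maps.* This argument is Tsantaris's [T], and it allows any number of poles. Put $P_0=\{\infty\}$ and $P_n=f^{-1}(P_{n-1})$. Then also $P_n=g^{-1}(P_{n-1})$. For $n=1$ this says that $g\circ f$ and $f\circ g$ are undefined at the same points. The inductive step is
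$$
P_{n+1}=f^{-1}(g^{-1}(P_{n-1}))=g^{-1}(f^{-1}(P_{n-1}))=g^{-1}(P_n).
$$
So $f$ and $g$ have the same set of prepoles $P=\bigcup_{n\ge1}P_n$. Outside $\overline P$ their iterates omit $P\cup\{\infty\}$. If $P$ has at least two points, Montel's theorem gives $J(f)=\overline P=J(g)$.

Otherwise $P$ is empty, or it consists of one pole omitted by both functions, which we translate to $0$. For the rest of the paper we may therefore assume that $f$ and $g$ are holomorphic self-maps of $X$, where $X=\mathbb C$ (the entire case) or $X=\mathbb C^*=\mathbb C\setminus\{0\}$ (class $\mathcal P$).

*Blowing up.* If an open set $W\subset X$ meets $J(f)$, then for all but finitely many $\rho>0$,
$$
f^n(W)\supset\{w:|w|=\rho\}\quad\text{for all large }n. \tag{2}
$$
Indeed, $W$ contains a disc $D$ about a repelling periodic point, of period $p$ say, with $D\subset f^p(D)$. For each $0\le j<p$ the open sets $f^{kp}(f^j(D))$ increase with $k$. By Montel's theorem their union omits at most one point of $\mathbb C$. Now use the compactness of the circle.

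### The main step

**Proposition 1.** *Let $U$ be a component of $F(f)$ such that $g(U)$ meets $J(f)$. Then $f^n\to\infty$ locally uniformly in $U$, and $U$ meets $A(f)$.*

*Proof.* Take $z_0\in U$ with $g(z_0)\in J(f)$. For the first assertion we follow Baker [Ba1]. If it fails, a subsequence of $(f^n)$ converges locally uniformly in $U$ to a finite limit. Along this subsequence, $f^n\circ g=g\circ f^n$ converges locally uniformly in the spherical metric. Since $g$ is open, the subsequence is spherically equicontinuous at $g(z_0)$. This contradicts (2) with $\rho\in[1,2]$.

Let $V\subset U$ be a closed disc centred at $z_0$. Enclose $g(\gamma_0)$ in a closed disc or annulus $K\subset X$, centred at $0$, whose boundary circles satisfy (2) for $W=g(\operatorname{int}V)$. Fix $l$ so large that
$$
\partial K\subset f^l(g(V))\qquad\text{and}\qquad f^{n+l}(V)\cap\overline B=\emptyset\quad\text{for all }n\ge0 .
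$$
By (1) we have $\gamma_n\subset f^n(\gamma_0)$. Commutativity and the maximum principle for $f^n$ on $K$ now give
$$
\|g\|_{\gamma_n}\le\|g\circ f^n\|_{\gamma_0}=\|f^n\|_{g(\gamma_0)}\le\|f^n\|_{\partial K}\le\|f^{n+l}\circ g\|_V=\|g\|_{f^{n+l}(V)}. \tag{3}
$$

Let $\Omega_n$ be the open ring between $\partial B$ and $\gamma_n$. The function $g$ is holomorphic outside $B$ and unbounded near $\infty$. So for large $n$ its maximum modulus on $\overline{\Omega_n}$ is not attained on $\partial B$, and hence $|g|<\|g\|_{\gamma_n}$ in $\Omega_n$. By (3), the compact set $f^{n+l}(V)$ is not contained in $\Omega_n$. It misses $\overline B$, so it meets $E_n$.

Thus the compact sets $V_n=\{z\in V:f^{n+l}(z)\in E_n\}$ are non-empty for large $n$. Since $f^{n+l}(V)$ misses $B$, the last condition in (1) gives $V_{n+1}\subset V_n$ for all $n\ge 0$. Hence $\bigcap_nV_n$ is non-empty, and its points lie in $U\cap A(f)$. ∎

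*Proof of Theorem A.* Since $A(f)\subset J(f)$, Proposition 1 gives $g(F(f))\subset F(f)$. So the iterates of $g$ are defined on $F(f)$ and omit the infinite set $J(f)$ there. By Montel's theorem, $F(f)\subset F(g)$. The reverse inclusion follows by symmetry. ∎

## 3. Proof of Theorem B

Suppose that $J(f)\neq J(g)$. By Section 2, both functions are entire or both are in $\mathcal P$. By the argument just given, after exchanging $f$ and $g$ if necessary, there is a component $U$ as in Proposition 1.

We quote one fact about a single function: every Fatou component that meets $A(f)$ is a wandering domain contained in $A(f)$ [RS]. It remains to show that $U$ is simply connected. Let $\gamma\subset U$ be a polygonal Jordan curve with interior $G$. It suffices to prove that $G\subset F(f)$.

### Class $\mathcal P$

Here $f(z)=z^{-m}e^{H(z)}$ with $H$ entire and $m\ge1$. Suppose that $0\in G$. Then the curves $f^n\circ\gamma$ wind $\pm m^n$ times about $0$. They tend to $\infty$, so for large $n$ they also wind about $1$. The maximum principle for the entire function $1/f$ gives
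$$
|1/f(1)|\le\|1/f^{n+1}\|_\gamma\to0,
$$
which is absurd.

So $\overline G\subset\mathbb C^*$, and $\|1/f^n\|_G=\|1/f^n\|_\gamma\to0$. Hence $G\subset F(f)$. This completes the proof of [F, Theorem 1.5].

### Entire functions

We use an elementary observation.

**Lemma 2.** *Let holomorphic functions $\varphi_k$ converge locally uniformly in a disc $D$ to a non-constant function $\varphi$. Let $\zeta\in D$ and $t_k\to+\infty$. Then, for large $k$, the image of $D$ under $e^{t_k\varphi_k}$ contains the circle $|w|=e^{t_k\operatorname{Re}\varphi(\zeta)}$.*

*Proof.* By Rouché's theorem, $\varphi_k(D)$ eventually contains a fixed disc about $\varphi(\zeta)$. So it eventually contains the vertical segment of length $2\pi/t_k$ centred there. ∎

Suppose that $G$ meets $J(f)$. Keep $z_0$, $V$ and $W$ from Proposition 1, and put $t_n=\log|f^n(z_0)|$. By Harnack's inequality, on each compact subset of $U$ the function $\log|f^n|$ is comparable to $t_n$ for large $n$.

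Since $G$ contains a periodic point, the argument principle shows that, for some $c>0$ and all large $n$, the curve $f^n\circ\gamma$ winds about the disc $|w|\le e^{ct_n}$. Hence
$$
\log M(e^{ct_n},f)\le\log\|f^{n+1}\|_\gamma=O(t_{n+1}).
$$
As $f$ is transcendental, $\log M(r,f)/\log r\to\infty$. Therefore
$$
t_n=o(t_{n+1}). \tag{4}
$$

Following an idea of [BwRS], consider the subharmonic functions $u_n=t_n^{-1}\log|f^n|$. Restrict $n$ to a subsequence along which they converge locally uniformly in $U$ to a positive harmonic function $u$, with $u(z_0)=1$.

We claim that $u$ is not constant. By Montel's theorem there are a closed disc $D_0\subset G$ and $i\ge1$ with $f^i(D_0)\subset U$. By (4), $u_n\le o(1)$ on $D_0$. If $u\equiv1$, then also $u_n\le1+o(1)$ on $\gamma$. So $\limsup u_n\le h<1$ in $G\setminus D_0$, where $h$ is the harmonic function with boundary values $1$ on $\gamma$ and $0$ on $\partial D_0$. This is impossible, because $G\setminus D_0$ meets $U$.

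By Montel's theorem again, $f^j(W)$ meets $W$ for some $j\ge1$. So there is an open disc $D\subset V$ with $f^j(g(D))\subset g(V)$. Commutativity gives
$$
g(f^n(D))\subset g(f^{n-j}(V)).
$$
Suitable branches of $t_n^{-1}\log f^n$ converge in $D$ to a holomorphic function with real part $u$. By Lemma 2, for some $s>0$ the set $f^n(D)$ eventually contains the circle $|w|=e^{st_n}$. Thus
$$
M(e^{st_n},g)\le M(e^{Ct_{n-j}},g)
$$
for a constant $C$. Since $M(r,g)$ is strictly increasing, this contradicts (4). ∎

## 4. Proof of Theorem C

By the reduction in Section 2, we may assume that $f,g\in\mathcal P$ have their poles at $0$. In this section $m$ and $n$ denote the respective orders of these poles. We show that $f$ and $g$ can be small simultaneously, and deduce that they are constant multiples of powers of one function.

We need a variant of Zalcman's rescaling lemma [Z].

**Lemma 3.** *Let $\Phi:\mathbb C\to\mathbb C^2$ be entire and non-constant. There are affine maps $L_k$ and numbers $t_k\to+\infty$ such that $t_k^{-1}\Phi\circ L_k$ converges locally uniformly to a non-constant entire map.*

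*Proof.* Fix $k\geq1$ and put $Q=|\Phi'|/(k+|\Phi|)$. Choose $R$ so large that the maximum of $(R-|z|)Q(z)$ on $|z|\le R$ is at least $2k$, and let it be attained at $z_k$. Set
$$
L_k(\zeta)=z_k+\zeta/Q(z_k),\qquad t_k=k+|\Phi(z_k)|,\qquad\Psi_k=t_k^{-1}\Phi\circ L_k .
$$
Then $|\Psi_k(0)|\le1$ and $|\Psi_k'(0)|=1$.

For $|\zeta|\le k$ we have $R-|L_k(\zeta)|\ge(R-|z_k|)/2$, so $Q(L_k(\zeta))\le2Q(z_k)$. This gives $|\Psi_k'|\le2(1+|\Psi_k|)$ on that disc. Integrating along rays, we get $1+|\Psi_k(\zeta)|\le2e^{2|\zeta|}$ there. So a subsequence converges, and its limit has non-zero derivative at $0$. ∎

### Step 1: there are points $w_k\in\mathbb C^*$ with $f(w_k)\to0$ and $g(w_k)\to0$

For large $r$, the function $M(r,g)$ is strictly increasing, and it grows faster than every power of $r$. Every $y$ with $|y|=r^n$ large equals $g(z)$ for some $z$ with $|z|$ comparable to $1/r$. Then $f(y)=g(f(z))$, and $|f(z)|$ is comparable to $r^m$. Hence
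$$
M(r^n,f)\le M(Cr^m,g)\quad\text{for large }r. \tag{5}
$$

Choose an entire map $\Phi=(\Phi_1,\Phi_2)$ with $f(e^z)=e^{m\Phi_1(z)}$ and $g(e^z)=e^{n\Phi_2(z)}$. Lemma 3 gives
$$
(\alpha_k,\beta_k)=t_k^{-1}\Phi\circ L_k\to(\alpha,\beta),
$$
where $\alpha$ and $\beta$ are entire and not both constant. Put
$$
x_k=f(e^{L_k})=e^{mt_k\alpha_k},\qquad y_k=g(e^{L_k})=e^{nt_k\beta_k}.
$$
Commutativity gives $g\circ x_k=f\circ y_k$.

*Claim. If $\alpha$ is non-constant, then $\operatorname{Re}\beta\ge\operatorname{Re}\alpha$ wherever $\operatorname{Re}\alpha>0$.*

Otherwise there are a point $\zeta$ and a number $\sigma>0$ with $\operatorname{Re}\beta(\zeta)<\sigma<s$, where $s=\operatorname{Re}\alpha(\zeta)$. On a small disc $D$ about $\zeta$ we then have $-N<\operatorname{Re}\beta_k<\sigma$ for some $N>0$ and all large $k$. So $y_k(D)$ lies in the annulus $e^{-nNt_k}\le|y|\le e^{n\sigma t_k}$. By Lemma 2, $x_k(D)$ contains the circle $|x|=e^{mst_k}$. The maximum principle for $f$ on the annulus, together with (5), gives
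$$
M(e^{mst_k},g)\le\|f\circ y_k\|_D\le\max\left\{M(Ce^{m\sigma t_k},g),\ C'e^{mnNt_k}\right\}.
$$
For large $k$ both terms on the right are smaller than the left side. This proves the claim.

By symmetry, the claim also holds with $\alpha$ and $\beta$ exchanged. The real part of a non-constant entire function is unbounded above and below. So the two claims force both $\alpha$ and $\beta$ to be non-constant. They then give $\operatorname{Re}\alpha=\operatorname{Re}\beta$ on the non-empty open set $\{\operatorname{Re}\alpha>0\}$, and hence everywhere. Choose $\zeta$ with $\operatorname{Re}\alpha(\zeta)<0$ and take $w_k=e^{L_k(\zeta)}$.

### Step 2: $f=a\kappa^p$ and $g=b\kappa^q$ for some function $\kappa$

Common right factors were used for commuting entire functions by Ng [N]. Here the pole lets us determine the left factors.

The functions $1/f$ and $1/g$ are entire and vanish only at $0$. The map $(f,g)$ sends $\mathbb C^*$ into the analytic curve
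$$
Y=\{(x,y)\in\mathbb C^2:1/g(x)=1/f(y)\}.
$$
Recall that the normalisation of $Y$ is a possibly disconnected Riemann surface with a proper holomorphic map onto $Y$. Every non-constant holomorphic map from a connected Riemann surface to $Y$ lifts to it [GR, Chapter 8]. We therefore obtain a connected Riemann surface $S$, a proper holomorphic map $(x,y):S\to Y$, and a holomorphic map $\kappa:\mathbb C^*\to S$ with
$$
f=x\circ\kappa,\qquad g=y\circ\kappa .
$$
The image of $S$ is closed, so by Step 1 it contains $(0,0)$.

The surface $S$ is not compact, since $x$ is non-constant. It is not hyperbolic, since $\kappa\circ\exp:\mathbb C\to S$ is non-constant. By uniformisation, $S$ is $\mathbb C$ or $\mathbb C^*$.

The functions $x$ and $y$ have the same non-empty set of zeros, and $\kappa\circ\exp$ omits this set. By Picard's theorem, $S=\mathbb C$ and there is exactly one zero, which we place at $0$.

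As $z\to0$ we have $x(\kappa(z))\to\infty$, so $\kappa$ has a pole at $0$. Thus $\kappa$ maps each punctured neighbourhood of $0$ onto a punctured neighbourhood of $\infty$. Since $f$ and $g$ have poles at $0$, it follows that $x(t)\to\infty$ and $y(t)\to\infty$ as $t\to\infty$. So $x$ and $y$ are polynomials vanishing only at $0$. That is, $x(t)=at^p$ and $y(t)=bt^q$, with $ab\neq0$ and $p,q\ge1$.

### Step 3: conclusion

The function $\kappa$ has no zeros and its only pole is $0$, so $\lambda(z)=z\kappa'(z)/\kappa(z)$ is entire. It is non-constant, since otherwise $\kappa$, and hence $f$, would be rational.

The equation of $Y$ reads $b\,\kappa(at^p)^q=a\,\kappa(bt^q)^p$ for $t\ne0$. Logarithmic differentiation gives
$$
\lambda(at^p)=\lambda(bt^q).
$$
Subtracting $\lambda(0)$ and comparing orders of vanishing at $t=0$, we obtain $p=q$. Hence $g=\omega f$ with $\omega=b/a$.

Commutativity now gives $f(\omega z)=\omega f(z)$ on the image of $f$, and so identically. The leading Laurent coefficient at $0$ gives $\omega^{m+1}=1$. Finally, $g^j=\omega^jf^j$ for all $j$, and $|\omega|=1$. So the iterates of $f$ and of $g$ are normal at the same points, and $J(f)=J(g)$. ∎

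The factor $\omega$ can be non-trivial: $f(z)=e^{z^2}/z$ commutes with $-f$.
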